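\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate,1]{label={(\roman*)}}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\dd{\mathrm{d}}
\newcommand\iu{\mathrm{i}}
\newcommand\Ind{\mathbf{1}}
\newcommand\rhoh{\hat{\rho}}
\newcommand\deltah{\hat{\delta}}
\newcommand\up{\uparrow}
\newcommand\dn{\downarrow}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Optimal stopping of the omega-killed stable process on the whole line}
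\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable Lévy process is killed at rate $k_\pm|x|^{-\alpha}$ and is to be stopped so as to maximise the expectation of $(a_\pm|x|^r-K)^+$, the coefficients depending on the sign of the position $x$. We solve this problem for every exponent $r\ne0$, including the critical ones, and for all real $a_\pm$ and $K$. The optimal rule has at most one threshold on each half-line, and the thresholds are obtained from the zeros of three explicit entire functions. One special case is a call problem of van Schaik, Watson and Xu, whose formulas we correct. Another is the put problem which they left open.

\medskip
{\small\noindent\emph{2020 Mathematics Subject Classification.} 60G40, 60G51, 60G52, 60G18.}
\end{abstract}

\section{Introduction}

Let $X$ be a stable Lévy process with two-sided jumps, index $\alpha\in(0,2)$ and positivity parameter $\rho=1-\rhoh$. We kill it at the rate
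\[
  \omega(x)=\begin{cases}k_+x^{-\alpha},&x>0,\\ k_-|x|^{-\alpha},&x<0,\end{cases}
\]
where $k_+,k_-\ge0$ are not both zero, and write $T$ for the killing time. For $r\in\RR\setminus\{0\}$ and $a_+,a_-,K\in\RR$, put
\[
  f(x)=a_{\sgn x}|x|^r,\qquad g(x)=(f(x)-K)^+,\qquad x\ne0 .
\]
Our subject is the problem
\begin{equation}\label{e:problem}
  v(x)=\sup_\tau\EE_x[g(X_\tau);\,\tau<T],\qquad x\neq0,
\end{equation}
in which $\tau$ runs over the $[0,\infty]$-valued stopping times of the killed process.

Van Schaik, Watson and Xu \cite{vSWX} introduced the case $k_+=0$, $a_+=1$, $a_-=0$, $K>0$. As the gain then vanishes below zero, they could erase the negative excursions of $X$ and reduce the problem to a perpetual call on a Lévy process. Their main theorem gives a one-threshold rule for $r$ in an open interval and an infinite value outside its closure. It leaves aside the two endpoints. It also leaves aside gains which are positive on both half-lines, such as that of a put option, and \cite[\S5]{vSWX} identifies an unknown matrix Wiener--Hopf factorisation as an obstacle to treating these.

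We deal with all of these cases. The range of exponents is governed by the entire function
\begin{equation}\label{e:H}
\begin{split}
  H(z)={}&\frac{\pi}{\Gamma(-z)\Gamma(1-\alpha+z)}
  +\frac{\pi k_+k_-}{\Gamma(\alpha-z)\Gamma(1+z)}\\
  &+k_+\sin\pi(\alpha\rho-z)+k_-\sin\pi(\alpha\rhoh-z),
\end{split}
\end{equation}
whose zeros turn out to be real and simple. Here is a summary of the result.

\begin{theorem}\label{t:main}
Let $\delta$ be the smallest positive zero of $H$, and $-\deltah$ its largest negative zero.
\begin{enumerate}
\item If $-\deltah<r<\delta$, or if $\max(a_+,a_-)\le0$, there is a function $\beta(x)=\beta_{\sgn x}|x|^r$, with $\beta_\pm\in[-\infty,\infty)$ not depending on $K$, such that
\[
  \tau^*=\inf\{t<T:\beta(X_t)\ge K\}
\]
is optimal and $v(x)=\EE_x[(\sup_{t<T}\beta(X_t)-K)^+]<\infty$.
\item If $\max(a_+,a_-)>0$ and $r\in\{-\deltah,\delta\}$, then $v$ is finite and explicit, and an optimal stopping time exists if and only if $K\le0$.
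\item If $\max(a_+,a_-)>0$ and $r\notin[-\deltah,\delta]$, then $v(x)=\infty$ for all $x\ne0$.
\end{enumerate}
\end{theorem}

An explicit inequality separates two regimes in (i). In the first, which contains the call and the put, $\beta_\pm$ are given by infinite products. In the second there are two coupled thresholds, and their ratio is the unique root of a scalar equation whose terms we compute as convergent series. The complete statement is Theorem~\ref{t:full}.

In the setting of \cite{vSWX}, our answer differs from the one stated there. Proposition~6 of that paper treats survival of a negative excursion as independent of the position at which the excursion ends, and this independence does not hold (Remark~\ref{r:error}). The reduction to a perpetual call and the shape of the stopping rule are unaffected. The range of exponents in \cite[Theorems 1 and 15]{vSWX}, however, is incorrect for every choice of $\alpha$, $\rho$ and killing coefficient (Proposition~\ref{p:compare}), and the thresholds must be replaced by those of Corollary~\ref{c:call}.

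Killing by an omega-clock originates in the bankruptcy model of Albrecher, Gerber and Shiu \cite{AGS}, and Rodosthenous and Zhang \cite{RZ} studied optimal stopping with such a clock for spectrally negative Lévy processes. After a time change, \eqref{e:problem} becomes a problem for a Markov additive process. Stopping problems for these have been solved when the jumps are of phase type \cite{JP} or one-sided \cite{CKV}, but neither is the case here. To verify optimality we write the gain as an expected supremum. This idea goes back to Darling, Liggett and Taylor \cite{DLT} and Mordecki \cite{Mor}. It was developed for Markov processes in \cite{CST}, and the use of a single representation for all strikes is due to Bank and Föllmer \cite{BF}.

Most of our work lies in computing the law of the supremum. We use the path-censoring of \cite{KPW}, as \cite{vSWX} does, and show that after killing it leads to the meromorphic class of Kuznetsov, Kyprianou and Pardo \cite{KKP}. Two thresholds give rise to a $2\times2$ Wiener--Hopf problem. Without killing, the matrix involved was factorised by Kyprianou \cite{Kyp-deep}. With killing, we proceed by pole removal, a classical technique surveyed in \cite{KAMR}. The resulting linear system has the form of the multi-soliton equations of Zakharov and Shabat \cite{ZS}, and is solved by the expansion in Cauchy determinants familiar from that theory.

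Section~\ref{s:censored} identifies the killed path-censored processes. Section~\ref{s:sup} finds the law of a supremum in which the two half-lines carry different weights. Section~\ref{s:solution} solves the stopping problem, and Section~\ref{s:examples} specialises the solution to the call and the put.

\section{The killed path-censored processes and their Lamperti transforms}\label{s:censored}

In this section we split the path of $X$ into its sojourns on the two half-lines, and then describe what is left when the sojourns on one of them are erased.

We work with the same stable processes as \cite{vSWX}: $\alpha\rho,\alpha\rhoh\in(0,1)$, with $\rho=1/2$ when $\alpha=1$. The Lévy density is $c_{\sgn x}|x|^{-1-\alpha}$, where
\[
  c_+=\Gamma(\alpha+1)\frac{\sin\pi\alpha\rho}{\pi},\qquad
  c_-=\Gamma(\alpha+1)\frac{\sin\pi\alpha\rhoh}{\pi}.
\]
The time $T$ is the first at which $\int_0^t\omega(X_u)\,\dd u$ exceeds an independent exponential variable of rate $1$.

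Throughout, $i\in\{+,-\}$ denotes a side of the origin and $j=-i$ the other side. We write $\PP_\pm$ for $\PP_{\pm1}$, $\sigma$ for the first time $X$ changes sign, and $\ZZ^*=\ZZ\setminus\{0\}$. The imaginary unit is $\iu$, and $C$ is a positive constant which may change from line to line. A killed Lévy process $\xi$ has \emph{exponent} $\psi$ if $\EE e^{z\xi_t}=e^{-t\psi(z)}$, where $e^{z\xi_t}$ is read as $0$ after killing.

Let $\nu_+=\alpha\rhoh$, $\nu_-=\alpha\rho$ and $s_i=\sin\pi\nu_i>0$, and define
\[
  G(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}{\pi},\qquad
  H_i(z)=\sin\pi(\nu_i-z)+\frac{k_i}{G(z)},\qquad
  \psi_i=GH_i .
\]
The functions $H_i$ are entire and do not vanish at the poles of $G$. Since
\[
  \sin\pi(\nu_+-z)\sin\pi(\nu_--z)-s_+s_-=-\sin\pi z\,\sin\pi(\alpha-z),
\]
the reflection formula turns \eqref{e:H} into
\begin{equation}\label{e:Hdet}
  H=G\,(H_+H_--s_+s_-).
\end{equation}

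We recall the Lamperti--Kiu representation, which is due to \cite{CPR,KKPW} and is summarised in \cite[\S2]{Kyp-deep}. Run the unkilled process $(\log|X|,\sgn X)$, up to the hitting time of zero, in the clock $\int_0^t|X_u|^{-\alpha}\,\dd u$. The result is a Markov additive process $(\xi,J)$ with infinite lifetime. For $-1<\tRe z<\alpha$ it satisfies $\EE_i[e^{z\xi_t};J_t=l]=(e^{-tA(z)})_{il}$, where
\begin{equation}\label{e:A}
  A(z)=\begin{pmatrix}\psi_+(z)&-s_+G(z)\\-s_-G(z)&\psi_-(z)\end{pmatrix}
\end{equation}
is taken with $k_\pm=0$. While $J=+$, the process $\xi$ has Lévy density $c_{\sgn y}e^y|e^y-1|^{-1-\alpha}$. While $J=-$, the same holds with $c_\pm$ exchanged. At a switch of $J$, the process $\xi$ makes an independent jump with density proportional to $e^y(1+e^y)^{-1-\alpha}$.

\begin{lemma}[Sojourns]\label{l:sojourn}
The killed process $(\xi,J)$ is described by \eqref{e:A} with the given $k_\pm$. Under $\PP_i$, its first sojourn is a killed Lévy process $\xi^i$ with exponent $\psi_i$. Independently of $\xi^i$, the sojourn ends either in killing, with probability $k_i/\psi_i(0)$, or in a change of sign at which $\xi$ makes a jump $\Delta$, and
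\[
  \EE_i[e^{z\Delta};\sigma<T]=s_iG(z)/\psi_i(0).
\]
In particular, $X$ is killed after finitely many sojourns, and before it hits zero.
\end{lemma}

\begin{proof}
In the new clock, $\int\omega(X_u)\,\dd u$ becomes $\int k_{J_u}\,\dd u$. A sojourn on side $i$ is therefore ended by the first of two independent exponential times, of rates $k_i$ and $s_iG(0)$, which add up to $\psi_i(0)$. The minimum of these times is independent of which one attains it.
\end{proof}

We will use the following facts from \cite[Theorems 1 and 2, Lemma 1]{KKP}. A Lévy process is \emph{meromorphic} if its Lévy density is
\[
  y\mapsto\sum_{n\in\ZZ^*:\,ny>0}d_ne^{-\varrho_ny},
\]
where $d_n>0$ and $(\varrho_n)$ is strictly increasing, has the sign of $n$ and has no finite accumulation point. Suppose that such a process is not compound Poisson and is killed at a positive rate. Its exponent $\psi$ is then meromorphic, and its poles are the $\varrho_n$, which are simple with residues $\sgn(n)d_n$. Its zeros $z_n$ are real and simple, and
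\[
  \dots<\varrho_{-2}<z_{-2}<\varrho_{-1}<z_{-1}<0<z_1<\varrho_1<z_2<\varrho_2<\cdots .
\]
The overall supremum and infimum have moment generating functions
\begin{equation}\label{e:products}
  \phi^\up(z)=\prod_{n\ge1}\frac{1-z/\varrho_n}{1-z/z_n},\qquad
  \phi^\dn(z)=\prod_{n\le-1}\frac{1-z/\varrho_n}{1-z/z_n},
\end{equation}
for $\tRe z<z_1$ and $\tRe z>z_{-1}$ respectively, and $\psi=\psi(0)/(\phi^\up\phi^\dn)$. Moreover $1/\phi^\up$ and $1/\phi^\dn$ are $O(1+|z|)$ on the closed left and right half-planes respectively.

By the binomial series, $\xi^i$ is meromorphic, with poles $\alpha,\alpha+1,\dots$ and $-1,-2,\dots$. The zeros of $\psi_i$ are those of $H_i$, and we call them $(\eta^i_n)_{n\in\ZZ^*}$. The factors \eqref{e:products} of $\xi^i$ are
\[
  \phi_i^\up(z)=\prod_{n\ge1}\frac{1-z/(\alpha+n-1)}{1-z/\eta^i_n},\qquad
  \phi_i^\dn(z)=\prod_{n\le-1}\frac{1-z/n}{1-z/\eta^i_n}.
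\]
The position of $\xi^i$ just before its lifetime has moment generating function $\psi_i(0)/\psi_i$, so Lemma~\ref{l:sojourn} gives
\begin{equation}\label{e:p}
  p_i(z):=\EE_i[|X_\sigma|^z;\sigma<T]=\frac{s_i}{H_i(z)},\qquad \eta^i_{-1}<\tRe z<\eta^i_1 .
\end{equation}
For real $z$ outside this strip, $p_i(z)=\infty$.

\begin{lemma}\label{l:estimate}
Let $\Omega_i=\{z:|z|\ge R_0,\ \dist(z,\nu_i+\ZZ)\ge1/4\}$, with $R_0$ large enough. Then $1/|H_i(z)|\le Ce^{-\pi|\tIm z|}$ on $\Omega_i$, and the zero set of $H_i$ is at positive distance from $\Omega_i$. Moreover $\eta^i_n=n+O(1)$, and $1/H_i'(\eta^i_n)$ is bounded in $n$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{e:Grefl}
  \frac1{G(z)}=\sin\pi(\alpha-z)\,\frac{\Gamma(1-\alpha+z)}{\Gamma(1+z)}
  =-\sin\pi z\,\frac{\Gamma(-z)}{\Gamma(\alpha-z)} .
\end{equation}
Apply Stirling's formula to the first expression in the right half-plane and to the second in the left. It gives $H_i(z)=\sin\pi(\nu_i-z)+O(|z|^{-\alpha}e^{\pi|\tIm z|})$ as $|z|\to\infty$. This proves the bound on $\Omega_i$ and shows that $\dist(\eta^i_n,\nu_i+\ZZ)\to0$. Cauchy's estimate for the derivative of the error term then gives $|H_i'(\eta_n^i)|\to\pi$. Finally, $\eta_n^i=n+O(1)$ by interlacing.
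\end{proof}

Under $\PP_i$, let $\Xi^i$ be the process obtained from the killed $\xi$ by erasing the time spent on side $j$. It is the Lamperti transform of the killed path-censored process on side $i$, and its range is $\{\log|X_t|:t<T,\ \sgn X_t=i\}$.

\begin{proposition}[Structure of $\Xi^i$]\label{p:censored}
The process $\Xi^i$ is a meromorphic Lévy process, killed at a positive rate, with exponent
\begin{equation}\label{e:Psi}
  \Psi_i=\psi_i-\frac{s_+s_-G}{H_j}=\frac{H}{H_j}.
\end{equation}
The zeros $(\zeta_n)_{n\in\ZZ^*}$ of $H$ are real and simple, and interlace with both $(\eta_n^+)$ and $(\eta_n^-)$. In particular
\[
  \eta^\pm_{-1}<\zeta_{-1}=-\deltah<0<\delta=\zeta_1<\eta_1^\pm<\min(\alpha,\zeta_2).
\]
The supremum and infimum of $\Xi^i$ have moment generating functions
\[
  \Phi_i^\up(z)=\prod_{n\ge1}\frac{1-z/\eta^j_n}{1-z/\zeta_n}\quad(\tRe z<\delta),\qquad
  \Phi_i^\dn(z)=\prod_{n\le-1}\frac{1-z/\eta^j_n}{1-z/\zeta_n}\quad(\tRe z>-\deltah).
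\]
\end{proposition}

\begin{proof}
Each visit to side $j$, together with the jumps into and out of that side, becomes either a single jump of $\Xi^i$ or its killing. By Lemma~\ref{l:sojourn}, $\Xi^i$ is thus a Lévy process whose Lévy measure is that of $\xi^i$ plus a finite measure $\mu$ with
\[
  \int e^{zy}\mu(\dd y)=s_iG(z)p_j(z)=\frac{s_+s_-G(z)}{H_j(z)},\qquad z\in\iu\RR,
\]
and whose killing rate is $\psi_i(0)-\mu(\RR)$. With \eqref{e:Hdet}, this gives \eqref{e:Psi}. Since $H(0)>0$, the killing rate is positive.

The transform of $\mu$ decays exponentially in the vertical direction, so $\mu$ has density
\[
  \frac1{2\pi\iu}\int_{\iu\RR}e^{-zy}\frac{s_+s_-G(z)}{H_j(z)}\,\dd z .
\]
Choose a real $c\notin\ZZ\cup(\alpha+\ZZ)$ with $\dist(c,\nu_j+\ZZ)\ge1/4$. On the lines $\tRe z=c+m$, for integers $m$ of large modulus, \eqref{e:Grefl} and Lemma~\ref{l:estimate} give $|G/H_j|\le C|z|^\alpha e^{-2\pi|\tIm z|}$. We may therefore push the contour to $+\infty$ when $y>0$ and to $-\infty$ when $y<0$, collecting the residues at simple poles. The Lévy density of $\xi^i$ is likewise a sum over the residues of $\psi_i$. Adding the two, we find that $\Xi^i$ has Lévy density
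\[
  \sgn(y)\sum_{u\in\RR:\,uy>0}\Res(\Psi_i;u)\,e^{-uy}.
\]
As $H$ is entire, the contributions of the poles of $G$ cancel, and only the points $u=\eta^j_n$ remain. There,
\[
  \Res(\Psi_i;\eta^j_n)=-\frac{s_+s_-G(\eta_n^j)^2}{\psi_j'(\eta^j_n)} .
\]
Because $\psi_j(0)>0$ and the simple zeros and poles of $\psi_j$ interlace, $\psi_j'(\eta_n^j)$ has the sign of $-n$. The residue thus has the sign of $n$, and $\Xi^i$ is meromorphic with poles $\eta^j_n$. The residues being non-zero, $H$ and $H_j$ have no common zero, so the zeros of $\Psi_i$ are exactly those of $H$. The remaining claims follow from the facts quoted from \cite{KKP}.
\end{proof}

The stable process moves immediately both above and below its starting point. The extrema of $\xi^i$ and $\Xi^i$ are therefore almost surely non-zero, and
\begin{equation}\label{e:regular}
  \phi_i^\up(-z),\ \Phi_i^\up(-z),\ \phi_i^\dn(z),\ \Phi_i^\dn(z)\longrightarrow0\qquad\text{as }\tRe z\to\infty .
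\end{equation}

\begin{remark}\label{r:error}
Take $k_+=0$ and $k_-=k$, and let $\psi^0=\psi_--k$. Formula \eqref{e:p} reads $p_-(z)=s_-G(z)/(\psi^0(z)+k)$. Proposition~6 of \cite{vSWX} amounts to replacing this by
\[
  \frac{\psi^0(0)}{\psi^0(0)+k}\cdot\frac{s_-G(z)}{\psi^0(z)},
\]
the survival probability multiplied by the transform without killing. The two expressions agree at $z=0$, but not identically, since $\psi^0$ is not constant. Survival favours excursions which are short in the Lamperti clock, and this changes the law of the return position. The double hypergeometric exponent found in \cite{vSWX} belongs instead to the process in which an independent coin decides whether each negative excursion is survived.
\end{remark}

\section{A weighted supremum for the Lamperti--Kiu transform}\label{s:sup}

When there is a threshold on each side, neither side can be erased. For $\theta>0$ let $N_\theta(x)=x$ if $x>0$ and $N_\theta(x)=\theta|x|$ if $x<0$, and set
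\[
  M_i^\up(\theta,z)=\EE_i\Bigl[\bigl(\sup_{t<T}N_\theta(X_t)\bigr)^z\Bigr],\qquad
  M_i^\dn(\theta,z)=\EE_i\Bigl[\bigl(\inf_{t<T}N_\theta(X_t)\bigr)^z\Bigr].
\]
Consider the extrema of $|X|$ over each side separately. Proposition~\ref{p:censored} and \eqref{e:p} then show that these expectations exist for $\tRe z<\delta$ and $\tRe z>-\deltah$ respectively. By dominated convergence, they are continuous in $\theta$.

We compute $M_\pm^\up$ for a fixed $\theta\in(0,1)$, and deduce the other cases in Remark~\ref{r:symmetry}. In this section only, abbreviate $\phi=\phi_-$, $\Phi=\Phi_+$, $\Omega=\Omega_-$, $\eta_n=\eta_n^-$ and $\lambda_n=1/\eta_n$. Define
\[
  U(z)=\frac{s_+}{\Psi_+(0)}\,\frac{\theta^z\,\Phi^\dn(z)}{\phi^\dn(z)H_-(z)},\qquad
  V(z)=-s_-\psi_-(0)\,\frac{\theta^{-z}\,\Phi^\up(z)}{\phi^\up(z)H_-(z)},
\]
and the real numbers
\[
  w_n=\lambda_n^2\Res(U;\eta_n)\quad(n>0),\qquad w_n=\lambda_n^2\Res(V;\eta_n)\quad(n<0).
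\]
The residues are obtained by replacing $H_-$ with $H_-'$. By Lemma~\ref{l:estimate}, $U$ is bounded on $\Omega\cap\{\tRe z\ge0\}$, $V$ is bounded on $\Omega\cap\{\tRe z\le0\}$, and
\begin{equation}\label{e:wbound}
  |w_n|\le C\theta^{|n|}.
\end{equation}

\subsection{Reduction to a linear system}

We start with an algebraic observation. Suppose that functions $m_\pm,R_\pm$ and $P,P^*,Q,Q^*$ on $\iu\RR$ are related by
\begin{equation}\label{e:subst}
  P=\frac{m_+}{\Phi^\up},\qquad Q^*=\frac{\psi_-(0)m_-}{\phi^\up},\qquad
  P^*=\frac{\Phi^\dn R_+}{\Psi_+(0)},\qquad Q=\phi^\dn R_- .
\end{equation}
Then the pair of equations
\begin{equation}\label{e:WH}
  R_+=\psi_+m_+-\theta^zs_+Gm_-,\qquad R_-=\psi_-m_--\theta^{-z}s_-Gm_+
\end{equation}
is equivalent to the pair
\begin{equation}\label{e:WH2}
  P=P^*+UQ,\qquad Q=Q^*+VP .
\end{equation}
Indeed, the second equation of \eqref{e:WH2} is the second of \eqref{e:WH} multiplied by $\phi^\dn$. Given that equation, the first of \eqref{e:WH} is equivalent to $\Psi_+m_+=R_++\theta^zs_+R_-/H_-$. Multiplying this by $\Phi^\dn/\Psi_+(0)$ gives the first of \eqref{e:WH2}.

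\begin{lemma}\label{l:system}
Let $m_+(z)=M_+^\up(\theta,z)$ and $m_-(z)=\theta^{-z}M_-^\up(\theta,z)$, and define $P$ and $Q$ by \eqref{e:WH} and \eqref{e:subst}. These extend meromorphically to $\mathbb C$, and
\begin{equation}\label{e:system}
  P(z)=1+\sum_{n>0}\frac{w_nQ(\eta_n)}{\lambda_n-1/z},\qquad
  Q(z)=k_-+\sum_{n<0}\frac{w_nP(\eta_n)}{\lambda_n-1/z}.
\end{equation}
The sequences $(Q(\eta_n))_{n>0}$ and $(P(\eta_n))_{n<0}$ are bounded.
\end{lemma}

\begin{proof}
The function $m_i$ is the moment generating function, under $\PP_i$, of the non-negative variable $Y_i=\log(\sup_{t<T}N_\theta(X_t)/N_\theta(X_0))$. Let $\bar\xi$ be the supremum of the first sojourn $\xi^i$, and let $\bar\xi+I$ be its final position. By the Wiener--Hopf factorisation \cite[Chapter 6]{Kyp-book}, $\bar\xi$ and $I$ are independent, with transforms $\phi_i^\up$ and $\phi_i^\dn$.

By Lemma~\ref{l:sojourn} we can write $Y_i=\bar\xi+\max(Z_i,0)$, with $Z_i$ independent of $\bar\xi$. Here $Z_i=-\infty$ if the sojourn ends in killing, and otherwise
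\[
  Z_\pm=I+\Delta\pm\log\theta+Y'_\mp ,
\]
where $Y_\mp'$ is an independent copy of $Y_\mp$. Read $e^{zZ_i}$ as $0$ when $Z_i=-\infty$. For $z\in\iu\RR$ we obtain
\[
  \EE e^{z\max(Z_\pm,0)}=\frac{m_\pm}{\phi_\pm^\up},\qquad
  \EE e^{zZ_\pm}=\phi_\pm^\dn\,\frac{s_\pm G}{\psi_\pm(0)}\,\theta^{\pm z}m_\mp .
\]
Subtracting, and using the factorisation of $\psi_i$, gives
\[
  \phi_i^\dn(z)R_i(z)=\psi_i(0)\,\EE\bigl[1-e^{zZ_i};Z_i<0\bigr].
\]
The right-hand side is bounded and continuous for $\tRe z\ge0$ and holomorphic for $\tRe z>0$, and it equals $k_i$ at $0$.

Consequently $P^*$ and $Q$ extend holomorphically to the right half-plane, where $P^*=O(1+|z|)$ and $Q$ is bounded. On the left half-plane, $P$ and $Q^*$ are holomorphic and $O(1+|z|)$. Also $P(z)=o(|z|)$ as $z\to-\infty$, because $Y_+>0$ almost surely.

By Morera's theorem, \eqref{e:WH2} continues $P$ and $Q$ to meromorphic functions on $\mathbb C$, both $O(|z|)$ on $\Omega$. The only possible poles of $P$ are simple ones at $\eta_n$, $n>0$, with residues $\eta_n^2w_nQ(\eta_n)$. Those of $Q$ are at $\eta_n$, $n<0$, with residues $\eta_n^2w_nP(\eta_n)$.

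Now $1/(\lambda_n-1/z)=\eta_nz/(z-\eta_n)$ has residue $\eta_n^2$ at $\eta_n$ and vanishes at $0$. By \eqref{e:wbound}, both sums in \eqref{e:system} converge and are bounded on $\Omega$. The first is also bounded on the left half-plane, and the second on the right. Subtracting them from $P$ and $Q$ leaves entire functions which are $O(|z|)$ on $\Omega$. By the maximum principle they are $O(1+|z|)$ everywhere, and hence affine. Each is $o(|z|)$ along one half of the real axis, and so is constant. The constants are $P(0)=1$ and $Q(0)=k_-$. The last assertion follows from the boundedness of the sums on the half-planes.
\end{proof}

Put $y_n=Q(\eta_n)$ for $n>0$ and $y_n=P(\eta_n)$ for $n<0$. Evaluating \eqref{e:system} at the points $\eta_n$ gives
\begin{equation}\label{e:linear}
  y_n=k_-\Ind_{\{n>0\}}+\Ind_{\{n<0\}}+\sum_{m\in\ZZ^*}\mathsf K_{nm}y_m,\qquad
  \mathsf K_{nm}=\begin{cases}\dfrac{w_m}{\lambda_m-\lambda_n},&nm<0,\\[1ex]0,&nm>0.\end{cases}
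\end{equation}
The next lemma shows that this system determines $y$.

\begin{lemma}\label{l:unique}
The only bounded solution of $y=\mathsf Ky$ is $y=0$.
\end{lemma}

\begin{proof}
We may take $y$ real. Define
\[
  P(z)=\sum_{n>0}\frac{w_ny_n}{\lambda_n-1/z},\qquad Q(z)=\sum_{n<0}\frac{w_ny_n}{\lambda_n-1/z}.
\]
Then define $P^*,Q^*$ by \eqref{e:WH2} and $m_\pm,R_\pm$ by \eqref{e:subst}, so that \eqref{e:WH} holds. All these functions are holomorphic near $0$ and vanish at $0$.

The equation $y=\mathsf Ky$ says that the poles of $P^*=P-UQ$ in the right half-plane cancel, as do those of $Q^*=Q-VP$ in the left. By the maximum principle, $P^*$ and $Q^*$ are bounded on these closed half-planes. Hence
\[
  F(z)=z^{-2}\sum_{i=\pm}\frac{m_i(-z)R_i(z)}{s_i}
\]
is holomorphic on $\tRe z\ge0$. There, $R_i(z)=O(1+|z|)$, while $m_i(-z)$ is bounded and tends to zero as $\tRe z\to\infty$, by \eqref{e:regular}. By dominated convergence, the integral of $F$ over a large semicircle tends to zero. Cauchy's theorem gives $\int_{-u}^uF(\iu t)\,\dd t\to0$ as $u\to\infty$.

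On the other hand, $m_i(-\iu t)=\overline{m_i(\iu t)}$. We also have $\tRe\psi_i(\iu t)\ge\psi_i(0)=k_i+s_iG(0)$, as $\psi_i$ is a Lévy exponent, and $|G(\iu t)|\le G(0)$, as $G$ is the transform of a positive measure. So \eqref{e:WH} yields
\[
  -t^2\tRe F(\iu t)\ge\frac{k_+}{s_+}|m_+|^2+\frac{k_-}{s_-}|m_-|^2+G(0)\bigl(|m_+|-|m_-|\bigr)^2,
\]
with $m_\pm$ evaluated at $\iu t$. The right-hand side must therefore vanish identically. Since $k_++k_->0$, we get $m_\pm=0$ on $\iu\RR$. Thus $P=Q^*=0$ there, and then $Q=0$. By analytic continuation, $P$ and $Q$ vanish everywhere. As $y_n$ equals $Q(\eta_n)$ or $P(\eta_n)$, we conclude that $y=0$.
\end{proof}

\subsection{The solution as a series}

For a finite set $S\subset\ZZ^*$, possibly empty, let $q(S)=\sum_{n\in S}\sgn n$ and
\[
  W_S=\prod_{n\in S}w_n\prod_{\substack{m,n\in S\\ m<n}}(\lambda_m-\lambda_n)^{2\sgn(mn)},\qquad
  L_S(z)=\prod_{n\in S}(\lambda_n-1/z)^{\sgn n}.
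\]
Set $D=\sum_{q(S)=0}W_S$ and
\begin{align*}
  \mathcal P(z)&=\sum_{q(S)=0}\frac{W_S}{L_S(z)}+k_-\sum_{q(S)=1}\frac{W_S}{L_S(z)},\\
  \mathcal Q(z)&=\sum_{q(S)=-1}W_SL_S(z)+k_-\sum_{q(S)=0}W_SL_S(z).
\end{align*}

\begin{theorem}\label{t:sup}
Let $0<\theta<1$. The series above converge absolutely for $z\notin\{0\}\cup\{\eta_n:n\in\ZZ^*\}$, and $D\ne0$. For $\tRe z<\delta$, with removable singularities filled in,
\begin{equation}\label{e:M}
  M_+^\up(\theta,z)=\Phi^\up(z)\frac{\mathcal P(z)}{D},\qquad
  M_-^\up(\theta,z)=\frac{s_-M_+^\up(\theta,z)}{H_-(z)}+\frac{\theta^z\phi^\up(z)}{\psi_-(0)}\,\frac{\mathcal Q(z)}{D}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Convergence.} If $q(S)=0$, Cauchy's determinant formula gives
\[
  W_S=(\det\mathsf A_S)^2\prod_{n\in S}w_n ,
\]
where $\mathsf A_S$ has entries $1/(\lambda_n-\lambda_m)$, indexed by the positive $n\in S$ and the negative $m\in S$. These entries are the inner products in $L^2(0,\infty)$ of $e^{-|\lambda_n|t}$ and $e^{-|\lambda_m|t}$. By Gram's inequality, $(\det\mathsf A_S)^2\le\prod_{n\in S}(|\eta_n|/2)$. Next, for any $S$ and $n\notin S$,
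\begin{equation}\label{e:rec}
  W_{S\cup\{n\}}=w_nW_S\,L_S(\eta_n)^{2\sgn n},\qquad
  |L_S(\eta_n)^{\sgn n}|\le\prod_{m\in S}C|m| .
\end{equation}
The inequality holds because $(\lambda_m)$ is bounded and $|\lambda_m-\lambda_n|\ge|\lambda_m|$ when $mn<0$. If instead $n\in S$, the function $L_S^{\sgn n}$ vanishes at $\eta_n$.

It follows that $|W_S|\le\prod_{m\in S}C|m|^3\theta^{|m|}$ whenever $|q(S)|\le1$. For fixed $z$ as in the statement, $|L_S(z)|^{\pm1}\le C^{|S|}$. Since $\sum_S\prod_{m\in S}t_m=\prod_m(1+t_m)$, all the series converge absolutely. The same bounds show that $(\mathcal Q(\eta_n))_{n>0}$ and $(\mathcal P(\eta_n))_{n<0}$ are well defined and bounded.

\emph{The denominator.} The matrix $\tilde{\mathsf K}_{nm}=\theta^{|n|/2}\mathsf K_{nm}\theta^{-|m|/2}$ has summable entries, so it is of trace class on $\ell^2(\ZZ^*)$. Its principal minor on $S$ is zero unless $q(S)=0$, in which case $|S|$ is even and the minor equals $W_S$. Hence $D=\det(\mathrm{Id}-\tilde{\mathsf K})$. If this Fredholm determinant vanished, there would be a non-zero $\tilde y=\tilde{\mathsf K}\tilde y$ in $\ell^2$. Then
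\[
  y_n=\theta^{-|n|/2}\tilde y_n=\sum_m\mathsf K_{nm}\theta^{-|m|/2}\tilde y_m
\]
would be bounded, because $|\mathsf K_{nm}|\le C|m|\theta^{|m|}$. This contradicts Lemma~\ref{l:unique}.

\emph{Identification.} Let $q(S)\in\{0,1\}$. Expand $1/L_S$ in partial fractions in the variable $1/z$ and use \eqref{e:rec}:
\[
  \frac{W_S}{L_S(z)}=W_S\Ind_{\{q(S)=0\}}
  +\sum_{n\in S,\,n>0}\frac{w_nW_{S\setminus\{n\}}L_{S\setminus\{n\}}(\eta_n)}{\lambda_n-1/z}.
\]
Summing over $S$ gives the first identity below. The second follows in the same way by expanding $L_S$ for $q(S)\in\{-1,0\}$:
\[
  \mathcal P(z)=D+\sum_{n>0}\frac{w_n\mathcal Q(\eta_n)}{\lambda_n-1/z},\qquad
  \mathcal Q(z)=k_-D+\sum_{n<0}\frac{w_n\mathcal P(\eta_n)}{\lambda_n-1/z}.
\]
Thus $\mathcal P/D$ and $\mathcal Q/D$ yield a bounded solution of \eqref{e:linear}. By Lemma~\ref{l:unique}, they are the functions $P$ and $Q$ of Lemma~\ref{l:system}. Solving \eqref{e:subst} and the second equation of \eqref{e:WH} for $m_\pm$ gives \eqref{e:M} on $\iu\RR$, and analytic continuation completes the proof.
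\end{proof}

\begin{remark}\label{r:symmetry}
Theorem~\ref{t:sup} determines $M^\up_\pm$ and $M^\dn_\pm$ for every $\theta>0$.

For $\theta>1$, use $N_\theta(x)=\theta N_{1/\theta}(-x)$ and apply the theorem to $-X$. This exchanges $\rho$ with $\rhoh$ and $k_+$ with $k_-$. The value at $\theta=1$ is the limit as $\theta\to1$.

For the infimum, use $\inf N_\theta(X)=1/\sup N_{1/\theta}(1/X)$. Passing to $1/X$ replaces $\xi$ by $-\xi$. It therefore replaces $G,H_i,\psi_i,\Psi_i$ by their reflections under $z\mapsto-z$. It also replaces $\eta_n^i$ by $-\eta^i_{-n}$, and $\phi_i^\up(z),\phi_i^\dn(z)$ by $\phi_i^\dn(-z),\phi_i^\up(-z)$, and likewise for $\Phi_i$. The proofs in this section used only the sojourn decomposition, the scalar factorisations, the bounds of Lemma~\ref{l:estimate} and \eqref{e:regular}. All of these survive the reflection, so \eqref{e:M} holds for $1/X$ after these substitutions.
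\end{remark}

\section{Solving the optimal stopping problem}\label{s:solution}

We now return to \eqref{e:problem}. Given $\beta(x)=\beta_{\sgn x}|x|^r$ with $\beta_\pm\in[-\infty,\infty)$, write $B=\sup_{t<T}\beta(X_t)$. Call $\beta$ an \emph{index} for $f$ if, for every $x\ne0$, the variable $B$ is $\PP_x$-integrable and
\[
  \EE_xB\ge f(x),\quad\text{with equality whenever }\beta(x)>-\infty .
\]
The following is the verification argument of \cite{DLT,Mor,BF,CST} in the form that we need.

\begin{lemma}\label{l:verify}
If $\beta$ is an index for $f$, then for every $K\in\RR$ we have $v(x)=\EE_x(B-K)^+$, and $\tau^*=\inf\{t<T:\beta(X_t)\ge K\}$ is optimal. Here $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
For a stopping time $\tau$, let $B_\tau=\sup_{\tau\le t<T}\beta(X_t)\le B$. On $\{\tau<T\}$, the strong Markov property gives $f(X_\tau)\le\EE_x[B_\tau\mid\mathcal F_\tau]$, and hence $g(X_\tau)\le\EE_x[(B-K)^+\mid\mathcal F_\tau]$. So $v(x)\le\EE_x(B-K)^+$.

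On $\{\tau^*<T\}$, right-continuity gives $\beta(X_{\tau^*})\ge K$. On this event, therefore, $B=B_{\tau^*}\ge K$ and $g(X_{\tau^*})=\EE_x[B-K\mid\mathcal F_{\tau^*}]$. On its complement, $B\le K$. Thus $\tau^*$ attains the bound.
\end{proof}

Recall $p_j$ from \eqref{e:p}, and adopt the convention $\infty\cdot0=0$. Say that side $i$ is \emph{dominant} if
\[
  a_j\le p_j(r)\,a_i\qquad\text{and}\qquad(a_i\ge0\ \text{ or }\ k_j=0).
\]
If $a_i\ge0\ge a_j$, then side $i$ is dominant. So if neither side is dominant, $a_+a_->0$. For $u\ne0$, let $[u]$ stand for $\up$ if $u>0$ and for $\dn$ if $u<0$. We can now state the full result, which contains Theorem~\ref{t:main}.

\begin{theorem}\label{t:full}
Let $x\ne0$ and $K\in\RR$.
\begin{enumerate}
\item Suppose that $-\deltah<r<\delta$ or $\max(a_+,a_-)\le0$. Then $v(x)=\EE_x(B-K)^+<\infty$ and $\tau^*=\inf\{t<T:\beta(X_t)\ge K\}$ is optimal, where $\beta_\pm$ are as follows.
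\begin{enumerate}[label=(\alph*)]
\item If side $i$ is dominant, then
\begin{equation}\label{e:beta}
  \beta_i=\frac{a_i}{\Phi_i^{[a_ir]}(r)},\qquad
  \beta_j=\frac{\psi_j(0)}{k_j}\cdot\frac{a_j-p_j(r)a_i}{\phi_j^{[-r]}(r)},
\end{equation}
read as $\beta_i=0$ if $a_i=0$, and as $\beta_j=-\infty$ if $k_j=0$.
\item If neither side is dominant, let $\epsilon=[a_+r]$. The equation
\begin{equation}\label{e:theta}
  a_+M_-^\epsilon(\theta,r)=a_-M_+^\epsilon(\theta,r)
\end{equation}
has exactly one root $\theta\in(0,\infty)$, and
\[
  \beta_+=\frac{a_+}{M_+^\epsilon(\theta,r)},\qquad\beta_-=\theta^r\beta_+ .
\]
\end{enumerate}
\item Suppose that $\max(a_+,a_-)>0$ and $r\in\{-\deltah,\delta\}$. There is a side $i$ with $a_i>0$ and $a_j\le p_j(r)a_i$. Let $h(x)=h_{\sgn x}|x|^r$, where $h_i=a_i$ and $h_j=p_j(r)a_i$. Let $\beta_i=0$, and let $\beta_j$ be as in \eqref{e:beta}. Then
\[
  v(x)=h(x)+\EE_x(B-K)^+ .
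\]
If $K\le0$, the time $\tau^*$ associated with this $\beta$ is optimal. If $K>0$, then $v=h$ and no stopping time is optimal.
\item If $\max(a_+,a_-)>0$ and $r\notin[-\deltah,\delta]$, then $v(x)=\infty$.
\end{enumerate}
\end{theorem}

In case (b), suppose that $K$ has the sign of $a_\pm$, and put $b=(K/\beta_+)^{1/r}$. The rule is then to stop on first exit from $(-b/\theta,b)$ if $a_+r>0$, and on first entry into $[-b/\theta,b]$ if $a_+r<0$.

\begin{proof}
\emph{Part (i)(a).} By Lemma~\ref{l:verify}, it suffices to show that $\beta$ is an index. By scaling, we need only consider $x=\pm1$. Either $\beta_j=-\infty$ or $\beta_j\le0\le\beta_i$. In both cases, the visits to side $j$ do not contribute to $B$ on a path which visits side $i$ before $T$. Proposition~\ref{p:censored} and the Markov property at $\sigma$ give
\[
  \EE_iB=a_i,\qquad\EE_j[B;\sigma<T]=p_j(r)a_i .
\]
The last quantity is finite. When $a_i>0$, this is because $r\in(-\deltah,\delta)$. When $a_i<0$, it is forced by $a_j\le p_j(r)a_i$.

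If $k_j=0$, then $\sigma<T$ almost surely under $\PP_j$, and $\EE_jB=p_j(r)a_i\ge a_j$, as required. If $k_j>0$, then $B=\beta_j\inf e^{r\xi^j}$ on the event that the first sojourn ends in killing. By Lemma~\ref{l:sojourn}, this event contributes
\[
  \frac{k_j}{\psi_j(0)}\,\beta_j\,\phi_j^{[-r]}(r)=a_j-p_j(r)a_i ,
\]
so that $\EE_jB=a_j$.

\emph{Part (i)(b).} For any root $\theta$ of \eqref{e:theta}, the stated function is $\beta=\beta_+N_\theta^r$, and $\EE_\pm B=\beta_+M_\pm^\epsilon(\theta,r)=a_\pm$. It is thus an index. It remains to prove that there is exactly one root.

Fix a side $i$. Up to a constant factor, $N_\theta^r$ is the function $u$ equal to $|x|^r$ on side $i$ and to $\gamma|x|^r$ on side $j$. Here $\gamma=\theta^r$ if $i=+$, and $\gamma=\theta^{-r}$ if $i=-$.

If $a_\pm>0$, then $M_j^\epsilon/M_i^\epsilon=\EE_j[\sup_{t<T} u(X_t)]/\EE_i[\sup_{t<T} u(X_t)]$. As $\gamma\to0$, this tends to $p_j(r)$ by dominated convergence. Since side $i$ is not dominant, $p_j(r)<a_j/a_i$.

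If $a_\pm<0$, the suprema are replaced by infima, and we let $\gamma\to\infty$. By monotone convergence, the ratio tends to $\infty$ when $k_j>0$, because the path may be killed without leaving side $j$. It tends to $p_j(r)$ when $k_j=0$. Since side $i$ is not dominant, the limit exceeds $a_j/a_i$ in both cases.

Taking $i=+$ and $i=-$ in turn, we see that the limits of $M_-^\epsilon/M_+^\epsilon$ at $\theta=0$ and $\theta=\infty$ lie strictly on opposite sides of $a_-/a_+$. A root exists by continuity.

For uniqueness, take any root and its index $\beta$, and choose $K$ with the sign of $a_\pm$. Lemma~\ref{l:verify} gives
\[
  v(x)-(f(x)-K)=\EE_x(K-B)^+ .
\]
This is zero if $\beta(x)\ge K$. If $\beta(x)<K$, choose $K'\in(\beta(x),K)$ with the sign of $K$. The open set $\{\beta<K'\}$ contains $x$ and meets both sides. Sojourns can be arbitrarily short, and $\Delta$ has full support. So, with positive probability, the process is killed at the end of its first or second sojourn without leaving this set, and hence $\EE_x(K-B)^+>0$. It follows that $\{\beta\ge K\}=\{v=f-K\}$ does not depend on the root. This set determines $\beta_\pm$, and so it determines $\theta$.

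\emph{Part (ii).} Since $H(r)=0$, equations \eqref{e:Hdet} and \eqref{e:p} give $p_+(r)p_-(r)=1$. This shows that a side $i$ exists as claimed, and that $A(r)$ annihilates the vector $(h_+,h_-)$. Hence $h_{J_t}e^{r\xi_t}$ is a non-negative martingale. Undoing the time change and using optional stopping, we obtain
\begin{equation}\label{e:super}
  \EE_x[h(X_\tau);\tau<T]\le h(x)\quad\text{for every stopping time }\tau .
\end{equation}
The function $f_0=f-h$ vanishes on side $i$ and is non-positive on side $j$. Part (i)(a) applies to it, and yields as its index the $\beta$ in the statement. As $g\le h+(f_0-K)^+$, we get $v(x)\le h(x)+\EE_x(B-K)^+$.

Let $K\le0$, and let $\sigma_i$ be the entrance time into side $i$. By the definition of $h$, we have $\EE_y[h(X_{\sigma_i});\sigma_i<T]=h(y)$ for all $y\neq0$. Since $\tau^*\le\sigma_i$ on $\{\sigma_i<T\}$, the strong Markov property shows that $\tau^*$ gives equality in \eqref{e:super}. Also $f_0\ge\beta\ge K$ at $X_{\tau^*}$, so $g=h+(f_0-K)^+$ there. As $\tau^*$ is optimal for $f_0$, it attains the upper bound.

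Let $K>0$. Then $(B-K)^+=0$ and $g<h$ everywhere. By \eqref{e:super}, every stopping time earns strictly less than $h(x)$. To see that $h(x)$ can be approached, consider
\[
  \tau_\ell=\inf\{t<T:\sgn X_t=i,\ h(X_t)\ge\ell\},\qquad\ell>K .
\]
As $\Psi_i(r)=0$, the process $e^{r\Xi^i}$ is a martingale. Under the corresponding Esscher measure, $r\Xi^i$ is an unkilled Lévy process with mean $-r\Psi_i'(r)$. This mean is positive, because $\Psi_i$ is concave on $[-\deltah,\delta]$ and $\Psi_i(0)>0$. Every level is therefore passed almost surely under that measure. This means that $\EE_x[h(X_{\tau_\ell});\tau_\ell<T]=h(x)$ for $x$ on side $i$, and the Markov property at $\sigma$ extends the identity to side $j$. Since $g\ge(1-K/\ell)h$ at $X_{\tau_\ell}$, letting $\ell\to\infty$ gives $v=h$.

\emph{Part (iii).} Choose $i$ with $a_i>0$. The map $z\mapsto\log\EE e^{z\Xi^i_1}$ from $\RR$ to $(-\infty,\infty]$ is convex. It is negative at $0$ and vanishes at $-\deltah$ and $\delta$, so it is positive, possibly infinite, at $r$. Start from $x$ on side $i$, and stop when $\int|X_u|^{-\alpha}\Ind_{\{\sgn X_u=i\}}\,\dd u$ first exceeds $t$. This earns at least $a_i|x|^r(\EE e^{r\Xi_1^i})^t-|K|$, which is unbounded in $t$. From side $j$, we first wait until $\sigma$, which precedes $T$ with positive probability.
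\end{proof}

\begin{remark}\label{r:value}
The expectation $\EE_x(B-K)^+$ can be written as a single contour integral. By Mellin inversion,
\[
  \EE_x(B-K)^+=\Ind_{\{K<0\}}\EE_x[B-K;B\ge0]
  +\frac1{2\pi\iu}\int_{c+\iu\RR}\EE_x\bigl[|B|^z;KB>0\bigr]\frac{|K|^{1-z}}{z(z-1)}\,\dd z ,
\]
where $c$ is slightly above $1$ if $K>0$ and slightly below $0$ if $K<0$. In case (b), $\EE_x|B|^z=|\beta_+|^z|x|^{rz}M^\epsilon_{\sgn x}(\theta,rz)$. In case (a), the decomposition in the proof expresses the moments through $\Phi_i$, $p_j$ and $\phi_j$, evaluated at $rz$.
\end{remark}

\section{Remarks on the call and put problems}\label{s:examples}

For the call, side $+$ is dominant, and Theorem~\ref{t:full} reads as follows.

\begin{corollary}\label{c:call}
Let $g(x)=(x^r-K)^+$ for $x>0$ and $g(x)=0$ for $x<0$, where $K>0$.
\begin{enumerate}
\item If $0<r<\delta$, it is optimal to stop on entering $[b,\infty)$, where
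\[
  b^r=K\prod_{n\ge1}\frac{1-r/\eta_n^-}{1-r/\zeta_n}.
\]
\item If $-\deltah<r<0$, it is optimal to stop on entering $(0,b]$, where $b$ is given by the same formula with the product taken over $n\le-1$.
\item If $r\in\{-\deltah,\delta\}$, then $v(x)=x^r$ for $x>0$ and $v(x)=s_-|x|^r/H_-(r)$ for $x<0$. The value is not attained.
\item For all other $r\neq0$, the value is infinite.
\end{enumerate}
\end{corollary}

Now take $k_+=0$ and $k_-=k$. According to \cite[Theorems 1 and 15]{vSWX}, the value of the call is finite for $r$ in the interior of $[\alpha-1-\delta_0,\delta_0]$ and infinite outside this interval. Here $\delta_0$ is the root in $(\max(0,\alpha-1),\min(\alpha\rho,\alpha\rhoh))$ of
\begin{equation}\label{e:delta0}
  \sin\pi(\alpha\rho-\delta_0)\sin\pi(\alpha\rhoh-\delta_0)=\frac{c_+/\alpha}{c_+/\alpha+k}\,s_+s_- .
\end{equation}

\begin{proposition}\label{p:compare}
Let $k_+=0$ and $k_-=k>0$. If $\rho\ne1/2$, then $-\deltah\ne\alpha-1-\delta$. If $\rho=1/2$, then $\delta_0<\delta$. Hence $[\alpha-1-\delta_0,\delta_0]$ is never equal to $[-\deltah,\delta]$.
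\end{proposition}

\begin{proof}
As $k_+=0$, we have $\delta<\eta_1^+=\alpha\rhoh<\min(1,\alpha)$. If $\alpha>1$, then \eqref{e:H} shows that $H>0$ on $[0,\alpha-1]$. So $\delta>\max(0,\alpha-1)$ in all cases, and $|\alpha/2-\delta|<1/2$. The first term of \eqref{e:H} is invariant under $z\mapsto\alpha-1-z$, and $H(\delta)=0$. Therefore
\begin{align*}
  H(\alpha-1-\delta)&=k\bigl(\sin\pi(\alpha\rho-\delta)-\sin\pi(\alpha\rhoh-\delta)\bigr)\\
  &=2k\cos\pi(\alpha/2-\delta)\,\sin\pi\alpha(\rho-1/2),
\end{align*}
which is non-zero if $\rho\ne1/2$.

If $\rho=1/2$, then $\psi_-=\psi_++k$ and $\psi_+(0)=c_+/\alpha$. From \eqref{e:Hdet} and \eqref{e:delta0},
\[
  G(\delta_0)H(\delta_0)=k\,\psi_+(\delta_0)\Bigl(1-\frac{\psi_+(\delta_0)}{\psi_+(0)}\Bigr).
\]
On $(-1,\alpha)$, the function $\psi_+$ is strictly concave and symmetric about $(\alpha-1)/2$, and it vanishes at $\alpha/2$. Thus $0<\psi_+(\delta_0)<\psi_+(0)$, and $H(\delta_0)>0$. Since $H\le0$ on $[\delta,\zeta_2]$ and $\delta_0<\eta_1^+<\zeta_2$, we get $\delta_0<\delta$.
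\end{proof}

The Cauchy process gives a simple illustration. Here $H(z)=k\cos\pi z-z\sin\pi z$, so $\delta\tan\pi\delta=k$, whereas \eqref{e:delta0} becomes $\tan^2\pi\delta_0=\pi k$. For $k=1/4$ we have $\delta=1/4$ and $\delta_0\approx0.231$. One checks directly from \eqref{e:A} that $A(1/4)$ annihilates $(1,2^{-1/2})$. By \eqref{e:super}, the call with $r=1/4>\delta_0$ therefore has value at most $x^{1/4}$ at $x>0$.

We end with the put of \cite[\S5]{vSWX}.

\begin{corollary}\label{c:put}
Let $g(x)=(\kappa-x)^+$ with $\kappa\in\RR$. The value is finite if and only if
\begin{equation}\label{e:put}
  \alpha>1,\qquad k_+,k_->0\qquad\text{and}\qquad\frac{c_-}{k_+}+\frac{c_+}{k_-}\le\alpha(\alpha-1).
\end{equation}
In particular, it is infinite whenever the killing acts on one side only. Assume \eqref{e:put}. If $\kappa\ge0$, it is optimal to stop as soon as $X\le\kappa/\phi_+^\up(1)$. If $\kappa<0$ and the last inequality in \eqref{e:put} is strict, it is optimal to stop as soon as $X\le\kappa\,\Phi_-^\up(1)$. If $\kappa<0$ and equality holds, the value is not attained.
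\end{corollary}

\begin{proof}
This is the case $r=1$, $a_\pm=\mp1$, $K=-\kappa$, so the value is finite exactly when $\delta\ge1$. By interlacing, this is equivalent to the conditions $\alpha>1$, $\psi_\pm(1)>0$ and $H(1)\ge0$. For $\alpha>1$, let $\gamma_i=s_iG(1)=c_j/(\alpha(\alpha-1))$. Then $\psi_i(1)=k_i-\gamma_i$ and
\[
  G(1)H(1)=(k_+-\gamma_+)(k_--\gamma_-)-\gamma_+\gamma_- ,
\]
which leads to \eqref{e:put}.

Side $-$ is dominant, and $1+p_+(1)=k_+/\psi_+(1)$. So \eqref{e:beta} gives
\[
  \beta_+=-\frac{\psi_+(0)}{\psi_+(1)\phi_+^\dn(1)}=-\phi_+^\up(1).
\]
Moreover $\beta_-=1/\Phi_-^\up(1)$ if $\delta>1$, and $\beta_-=0$ if $\delta=1$. The stopping rules now follow from Theorem~\ref{t:full}.
\end{proof}

\end{document}
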